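\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ht}{\widetilde{H}^1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

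\title[Mosco limits of nonlocal quadratic forms]{Mosco limits of nonlocal quadratic forms without translation invariance or boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foghem, Kassmann and Voigt proved that nonlocal quadratic forms with concentrating, translation invariant kernels converge on Lipschitz domains, in the sense of Mosco, to the gradient form given by the second moments of the kernels. We determine what happens without translation invariance and on arbitrary bounded open sets. For the forms that include the interaction with the complement, subsequential limits exist, are of gradient type, and are defined exactly on the closure of the smooth functions. Their matrix can differ from the second moments, even if these are constant. We give a necessary and sufficient condition for equality, and we characterize the reference kernels for which averaging the moments along the jumps repairs the formula.
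\end{abstract}

\maketitle

\section{Introduction}

Quadratic forms of jump type approximate gradient forms when the jumps become short and frequent. The model case is the formula of Bourgain, Brezis and Mironescu \cite{BBM01}: if $\Omega\subset\R^d$ is a bounded Lipschitz domain, $u\in H^1(\Omega)$, and the radial probability densities $\rho_\eps$ concentrate at the origin, then
\[
\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^2}\rho_\eps(x-y)\dd x\dd y\longrightarrow\frac1d\int_\Omega|\nabla u|^2\qquad\text{as }\eps\to0 .
\]
For the convergence of resolvents, semigroups and solutions to variational problems one needs convergence of the forms in the sense of Mosco \cite{Mos94}. Foghem, Kassmann and Voigt \cite{FKV20} established it for a large class of kernels, bounded or singular, under two restrictions: the kernels are translation invariant and $\partial\Omega$ is Lipschitz. In this work we drop both. We begin with their framework.

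\begin{definition}\label{def:nu}
A \emph{reference family} is a family $(\nu^\alpha)_{0<\alpha<2}$ of measurable radial functions $\nu^\alpha:\R^d\setminus\{0\}\to[0,\infty)$ such that, for every $\delta>0$,
\[
\int_{\R^d}|h|^2\nu^\alpha(h)\dd h=1,\qquad \lim_{\alpha\to2^-}\int_{|h|>\delta}|h|^2\nu^\alpha(h)\dd h=0,
\]
and such that $\nu^\alpha(y)\le c\,\nu^\alpha(x)$ whenever $|x|\le|y|$, with $c\geq 1$ independent of $\alpha$.
\end{definition}

The main examples are the normalized multiples of the fractional kernel $|h|^{-d-\alpha}\one_{B_1}(h)$ and of $\one_{B_{2-\alpha}}(h)$. Throughout, a reference family is fixed and $\Omega\subset\R^d$ is nonempty, bounded and open. For symmetric measurable kernels $J^\alpha\geq0$ we consider
\begin{align*}
\cE^\alpha_\Omega(u)&=\iint_{\Omega\times\Omega}(u(x)-u(y))^2J^\alpha(x,y)\dd x\dd y,\\
\cE^\alpha(u)&=\iint_{(\Omega^c\times\Omega^c)^c}(u(x)-u(y))^2J^\alpha(x,y)\dd x\dd y .
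\end{align*}
Their domains $H_{\nu^\alpha}(\Omega)$ and $V_{\nu^\alpha}(\Omega|\R^d)$ consist of the measurable functions on $\Omega$, respectively on $\R^d$, that are square integrable over $\Omega$ and for which the same integral with $\nu^\alpha(x-y)$ in place of $J^\alpha(x,y)$ is finite. We always assume that, for some $\Lambda\ge1$,
\begin{gather}
\Lambda^{-1}\nu^\alpha(x-y)\le J^\alpha(x,y)\le\Lambda\nu^\alpha(x-y)\qquad\text{if }0<|x-y|\le1,\tag{E}\label{E}\\
\tau^\alpha(\delta):=\sup_{x\in\R^d}\int_{|h|>\delta}J^\alpha(x,x+h)\dd h\longrightarrow0\qquad\text{as }\alpha\to2^-,\text{ for every }\delta>0.\tag{L}\label{L}
\end{gather}
The matrix of second moments is
\begin{equation}\label{eq:moment}
a^\alpha(x)=\int_{B_1}h\otimes h\;J^\alpha(x,x+h)\dd h .
\end{equation}
For a symmetric matrix field $A$ we write $\cE^A(u)=\int_\Omega A\nabla u\cdot\nabla u$. Theorem 1.6 of \cite{FKV20} says the following. If $\partial\Omega$ is Lipschitz, $a^\alpha\to A$, and
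\begin{equation}\tag{I}\label{I}
J^\alpha(x+z,y+z)=J^\alpha(x,y)\qquad\text{for all }x,y,z,
\end{equation}
then $\cE^\alpha_\Omega$ and $\cE^\alpha$ converge to $(\cE^A,H^1(\Omega))$ in the Mosco sense in $L^2(\Omega)$. A version without \eqref{I} is announced there.

Our first result uses neither \eqref{I} nor any regularity of $\Omega$. Let
\[
\Ht(\Omega)=\text{the closure of }\{w|_\Omega : w\in C_c^\infty(\R^d)\}\text{ in }H^1(\Omega).
\]
This space equals $H^1(\Omega)$ if $\Omega$ has a continuous boundary \cite[Theorem 3.22]{AF03}. For a slit disc it is the Sobolev space of the whole disc. We say that $\Omega$ has the \emph{measure density property} if $|\Omega\cap B_r(x)|\ge c_\Omega r^d$ for some $c_\Omega>0$, all $x\in\Omega$ and all $r\in(0,1)$. Mosco convergence is recalled in Definition \ref{def:mosco}.

\begin{theorem}\label{thm:compact}
Assume \eqref{E} and \eqref{L}. Every sequence $\alpha_n\to2^-$ has a subsequence for which there are measurable symmetric matrix fields $A$, $A_*$ on $\R^d$ with $a^{\alpha_n}\to A$ weakly$^*$ in $L^\infty$ and
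\begin{equation}\label{eq:bounds}
(d\Lambda)^{-1}\Id\le A_*\le A\le d^{-1}\Lambda\,\Id\qquad\text{a.e.},
\end{equation}
such that the following holds for every bounded open set $\Omega$.
\begin{enumerate}[(i)]
\item The forms $\cE^{\alpha_n}$ converge to $(\cE^{A_*},\Ht(\Omega))$ in the Mosco sense in $L^2(\Omega)$.
\item The forms $\cE^{\alpha_n}_\Omega$ converge to the same limit if $\Ht(\Omega)=H^1(\Omega)$ or if $\Omega$ has the measure density property.
\end{enumerate}
\end{theorem}

Next, we decide when $A_*=A$. For this we spread the moment of each jump evenly over the segment that it traverses, and we introduce the symbol of the reference kernel:
\[
\bar a^\alpha(x)=\int_{B_1}\int_0^1h\otimes h\;J^\alpha(x-th,x+(1-t)h)\dd t\dd h,\qquad
\psi^\alpha(\xi)=2\int_{\R^d}(1-\cos\xi\cdot h)\nu^\alpha(h)\dd h .
\]
The field $\bar a^\alpha$ is bounded. Its divergence is, formally, the drift $2\,\mathrm{p.v.}\int_{B_1}hJ^\alpha(x,x+h)\dd h$. For $\varphi\in C_c^\infty(\Omega)$, a unit vector $e$ and $R>0$ set
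\[
T^\alpha_{\varphi,e}=\varphi\Div(\bar a^\alpha e),\qquad
\Theta^\alpha_{\varphi,e}(R)=\int_{|\xi|>R}\frac{|\widehat{T^\alpha_{\varphi,e}}(\xi)|^2}{1+\psi^\alpha(\xi)}\dd\xi ,
\]
where the Fourier transform is the unitary one.

\begin{theorem}\label{thm:criterion}
Assume \eqref{E} and \eqref{L}.
\begin{enumerate}[(i)]
\item If the conclusion of Theorem \ref{thm:compact} holds along $(\alpha_n)$, then $\Theta=\lim\limits_{R\to\infty}\limsup\limits_{n\to\infty}\Theta^{\alpha_n}_{\varphi,e}(R)$ satisfies
\[
\Lambda^{-1}\Theta\le\int_\Omega\varphi^2\,(A-A_*)e\cdot e\le\Lambda\Theta .
\]
\item Let $a^\alpha\to A$ weakly$^*$ as $\alpha\to2^-$. Then $\cE^\alpha$ converges to $(\cE^A,\Ht(\Omega))$ in the Mosco sense if and only if
\begin{equation}\tag{T}\label{T}
\lim_{R\to\infty}\limsup_{\alpha\to2^-}\Theta^\alpha_{\varphi,e}(R)=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega),\ |e|=1 .
\end{equation}
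The same is true for $\cE^\alpha_\Omega$ if $\Omega$ is as in Theorem \ref{thm:compact} (ii).
\end{enumerate}
\end{theorem}

Under \eqref{I} the drift is zero, so this contains \cite[Theorem 1.6]{FKV20}. It also shows that the limit of $\cE^\alpha$ is then defined on all of $H^1(\Omega)$ \emph{exactly} when $C_c^\infty(\R^d)$ is dense in $H^1(\Omega)$. Here is a much weaker substitute for \eqref{I} that is easy to check.

\begin{corollary}\label{cor:equi}
Assume \eqref{E} and \eqref{L}, and let $a^\alpha\to A$ weakly$^*$. Suppose that for every ball $B$
\begin{equation}\label{eq:equi}
\lim_{s\to0}\limsup_{\alpha\to2^-}\sup_{|z|\le s}\int_B\int_{B_1}|h|^2\big|J^\alpha(x+z,x+z+h)-J^\alpha(x,x+h)\big|\dd h\dd x=0 .
\end{equation}
Then $\cE^\alpha$ converges to $(\cE^A,\Ht(\Omega))$ in the Mosco sense for every bounded open set $\Omega$.
\end{corollary}

One would like to simply delete \eqref{I} from \cite[Theorem 1.6]{FKV20}, and the condition on $\Omega$ from Theorem \ref{thm:compact} (ii). Both statements would be false.

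\begin{theorem}\label{thm:counter}
\begin{enumerate}[(i)]
\item For every reference family and every $\Lambda>1$ there are $\gamma>0$ and kernels $J^\alpha$ satisfying \eqref{E}, \eqref{L} and
\[
\int_{\R^d}h\otimes h\;J^\alpha(x,x+h)\dd h=d^{-1}\Id\qquad\text{for all }x\text{ and all }\alpha,
\]
such that every limit in Theorem \ref{thm:compact} has $A_*e_1\cdot e_1\le d^{-1}-\gamma$ a.e. In particular $a^\alpha\to A=d^{-1}\Id$ uniformly, but for no $\Omega$ does $\cE^\alpha$ or $\cE^\alpha_\Omega$ converge to $\cE^A$.
\item Let $d=2$ and $J^\alpha(x,y)=\nu^\alpha(x-y)=\frac2\pi(2-\alpha)^{-4}\one_{B_{2-\alpha}}(x-y)$. There is a bounded open set $\Omega$ for which $\cE^\alpha_\Omega$ has no Mosco limit as $\alpha\to2^-$.
\end{enumerate}
\end{theorem}

Thus no mode of convergence of the moments \eqref{eq:moment} determines the limit. The averaged moments $\bar a^\alpha$ do determine it for many reference families, and we can say precisely for which.

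\begin{definition}\label{def:poisson}
A reference family has a \emph{Poisson scale} if there are $\alpha_n\to2^-$ and $\eps_n>0$ such that $\eps_n^2\psi^{\alpha_n}(\cdot/\eps_n)$ converges pointwise to a bounded function that is not identically zero.
\end{definition}

This means that some diffusive rescaling of the reference processes approaches a compound Poisson process. The fractional kernels have no Poisson scale, whereas the kernels $\one_{B_{2-\alpha}}$ have one, see Example \ref{ex:poisson}.

\begin{theorem}\label{thm:poisson}
\begin{enumerate}[(i)]
\item Suppose the reference family has no Poisson scale, and assume \eqref{E} and \eqref{L}. If $a^\alpha\to A$ weakly$^*$, then \eqref{T} is equivalent to $\Div\bar a^\alpha\to\Div A$ in $H^{-1}_{\loc}(\Omega)$. In particular, if $\bar a^\alpha\to A$ in $L^1_{\loc}(\R^d)$, then $\cE^\alpha$ converges to $(\cE^A,\Ht(\Omega))$ in the Mosco sense for every bounded open set $\Omega$.
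\item If the reference family has a Poisson scale, then for every $\Lambda>1$ there are kernels satisfying \eqref{E} and \eqref{L} such that $a^\alpha$ and $\bar a^\alpha$ both converge uniformly to $A=d^{-1}\Id$, but for no $\Omega$ does $\cE^\alpha$ or $\cE^\alpha_\Omega$ converge to $\cE^A$.
\end{enumerate}
\end{theorem}

\medskip

We now compare these results with the literature. The $\Gamma$-convergence of translation invariant energies goes back to Ponce \cite{Pon04}, and sharp conditions on such kernels are given in \cite{GS26}. The results of \cite{FKV20} have been extended to complement value problems and to nonlinear operators in \cite{FK24,Fog26}. On irregular sets, limit formulas are known for modified energies in which only points that are close compared with their distance to the boundary interact, see \cite{DD22,LW26}. Here the forms are left unchanged. We do not characterize all sets on which $\cE^\alpha_\Omega$ converges.

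For kernels that are not translation invariant, the closest works are the following. Compactness and integral representation are proved in \cite{AABPT23} for convolution-type energies, which concentrate on a single scale, and in \cite{AFL26} for energies on partitions. Correctors are known to arise in periodic homogenization, see \cite{PZ17} for integrable kernels and \cite{BBD24,BMS26,FS26} for fractional kernels as $\alpha\to2^-$. The point of Theorem \ref{thm:counter} (i) is that they persist when the second moments do not oscillate at all. Fern\'andez Bonder and Salort \cite[Theorem 3.1]{FS26} identify the limit for fractional kernels whose coefficient converges in mean to a fixed profile. In the quadratic case their hypothesis implies \eqref{eq:equi}. The works just cited also treat non-quadratic energies, which we do not. Theorem \ref{thm:compact} requires no periodicity, no distinguished scale and no regularity of $\Omega$. We know of no earlier counterpart of Theorems \ref{thm:criterion} and \ref{thm:poisson} for jump kernels.

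Several ideas are borrowed. The proof of Proposition \ref{prop:div-curl} is a nonlocal version of the method of oscillating test functions of Murat and Tartar \cite{MT97}. The inequality $A_*\le A$, and the role of $\Div A_n$ in the case of equality, are classical for local forms with matrices $A_n$, cf.\ \cite{JKO94}. Averaging along segments is the construction of the stress tensor by Irving and Kirkwood \cite{IK50}. For Markov chains on lattices, Bass, Kumagai and Uemura \cite{BKU10}, following \cite{SZ97}, use $L^1_{\loc}$-convergence of moments averaged along paths as a sufficient condition. Theorem \ref{thm:poisson} shows exactly when its continuum analogue is valid.

Section \ref{sec:smooth} contains the basic estimates and an approximation lemma. Theorem \ref{thm:compact} is proved in Section \ref{sec:compact}. Section \ref{sec:criterion} contains the proofs of Theorem \ref{thm:criterion}, Corollary \ref{cor:equi} and Theorem \ref{thm:poisson} (i). The counterexamples are constructed in Section \ref{sec:examples}.

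\section{Approximation by smooth functions}\label{sec:smooth}

Given $\alpha_n\to2^-$, we write $\nu_n,J_n,\psi_n,a_n,\tau_n,\dots$ for the objects with index $\alpha_n$. We discard finitely many $n$ and relabel subsequences without comment. The norm of $L^2(\R^d)$ is $\|\cdot\|$. We first write $\nu^\alpha$, up to constants, as a mixture of indicator kernels.

\begin{lemma}\label{lem:layer}
There are $C_0=C_0(c,d)$ and probability measures $\mu^\alpha$ on $(0,\infty)$ such that $\mu^\alpha((\delta,\infty))\to0$ as $\alpha\to2^-$ for every $\delta>0$, and
\begin{equation}\label{eq:layer}
C_0^{-1}\nu^\alpha(h)\le\int r^{-d-2}\one_{B_r}(h)\,\mu^\alpha(\mathrm{d}r)\le C_0\nu^\alpha(h)\qquad\text{for a.e. }h .
\end{equation}
Consequently, with constants independent of $\alpha$,
\begin{equation}\label{eq:symbol}
\psi^\alpha(\xi)\asymp\int\min(|\xi|^2,r^{-2})\,\mu^\alpha(\mathrm{d}r).
\end{equation}
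\end{lemma}

\begin{proof}
The function $f(s)=\inf_{0<|h|\le s}\nu^\alpha(h)$ is nonincreasing and satisfies $f(|h|)\le\nu^\alpha(h)\le cf(|h|)$. It vanishes at infinity. Hence $f(s)=m((s,\infty))$ for a.e.\ $s$, with a Borel measure $m$. Let $c_d=\int_{B_1}|z|^2\dd z$. By Fubini's theorem,
\begin{gather*}
c_d\int r^{d+2}m(\mathrm dr)=\int|h|^2f(|h|)\dd h\in[c^{-1},1],\\
\frac{c_d}2\int_{r>\delta}r^{d+2}m(\mathrm dr)\le\int_{|h|>\delta/2}|h|^2\nu^\alpha(h)\dd h .
\end{gather*}
We obtain $\mu^\alpha$ by normalizing $r^{d+2}m(\mathrm dr)$. Finally, \eqref{eq:symbol} follows from \eqref{eq:layer} and $\int_{B_1}(1-\cos\zeta\cdot z)\dd z\asymp\min(|\zeta|^2,1)$.
\end{proof}

The next lemma explains the appearance of $\Ht(\Omega)$.

\begin{lemma}\label{lem:smooth}
Let $(u_n)$ be bounded in $L^2(\Omega)$. Assume one of the following:
\begin{enumerate}[(a)]
\item the $u_n$ are defined on $\R^d$ and $\sup_n\cE^{\alpha_n}(u_n)<\infty$;
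\item $\Omega$ has the measure density property and $\sup_n\cE_\Omega^{\alpha_n}(u_n)<\infty$.
\end{enumerate}
Then there are $v_n\in C_c^\infty(\R^d)$ that are bounded in $H^1(\Omega)$ and satisfy $\|v_n-u_n\|_{L^2(\Omega)}\to0$. In particular, every weak $L^2(\Omega)$-limit of $(u_n)$ lies in $\Ht(\Omega)$.
\end{lemma}

\begin{proof}
Let $S=\R^d$ in case (a) and $S=\Omega$ in case (b). Choose $\delta_n\to0$ with $\mu_n((0,\delta_n))\ge\frac12$. By \eqref{E} and \eqref{eq:layer} there is $r=r_n\in(0,\delta_n)$ with
\begin{equation}\label{eq:onescale}
r^{-d-2}\int_\Omega\int_{S\cap B_r(x)}(u_n(x)-u_n(y))^2\dd y\dd x\le C .
\end{equation}
Let $\eta_r$ be a standard mollifier that is supported in $\overline{B_r}$ and positive in $B_r$.

In case (a), \eqref{eq:onescale} gives $u_n\in L^2(B_r(x))$ for a.e.\ $x\in\Omega$. Finitely many of the balls $B_{r/2}(x)$ with such centers cover $\overline\Omega$, so $u_n\in L^2(\Omega+B_{r/2})$. Set $v_n=\eta_{r/2}*(u_n\one_{\Omega+B_{r/2}})$. In case (b), $\eta_r*\one_\Omega$ is bounded below on $\overline\Omega$ by a positive constant independent of $r$. Let $v_n\in C_c^\infty(\R^d)$ coincide near $\overline\Omega$ with $\eta_r*(u_n\one_\Omega)/(\eta_r*\one_\Omega)$.

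In both cases $v_n(x)=\int_Sk(x,y)u_n(y)\dd y$ for $x\in\Omega$, where $\int_Sk(x,y)\dd y=1$ and $|k|+r|\nabla_xk|\le Cr^{-d}\one_{B_r}(x-y)$. Hence, for a.e.\ $x\in\Omega$,
\[
r^{-2}|v_n(x)-u_n(x)|^2+|\nabla v_n(x)|^2\le Cr^{-d-2}\int_{S\cap B_r(x)}(u_n(y)-u_n(x))^2\dd y .
\]
Integrate over $\Omega$ and use \eqref{eq:onescale}. The last assertion holds because $\Ht(\Omega)$ is weakly closed in $H^1(\Omega)$.
\end{proof}

We will work with the truncated energy densities and the corresponding forms on $\R^d$,
\begin{gather*}
\Gamma_n(u,v)(x)=\int_{B_1}(u(x+h)-u(x))(v(x+h)-v(x))J_n(x,x+h)\dd h,\\
Q_n(u,v)=\int_{\R^d}\Gamma_n(u,v) .
\end{gather*}
We abbreviate $\Gamma_n(u)=\Gamma_n(u,u)$ and $Q_n(u)=Q_n(u,u)$. With $\|u\|_n^2=\int(1+\psi_n)|\widehat u|^2$, condition \eqref{E} and $\psi_n(\xi)\le|\xi|^2/d$ give
\begin{equation}\label{eq:norms}
Q_n(u)\le\Lambda\|u\|_n^2,\qquad\|u\|_n^2\le5\|u\|^2+\Lambda Q_n(u),\qquad Q_n(u)\le\Lambda\|\nabla u\|^2 .
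\end{equation}
Long jumps are negligible, since
\begin{equation}\label{eq:tail}
\iint_{|x-y|>\delta}(u(x)-u(y))^2J_n(x,y)\dd x\dd y\le4\tau_n(\delta)\|u\|^2 .
\end{equation}
Let $\varphi\in C_c^\infty(\R^d)$. Then $\Gamma_n(\varphi)\le\Lambda\|\nabla\varphi\|_\infty^2$, and
\[
(\varphi z)(y)-(\varphi z)(x)=\varphi(x)(z(y)-z(x))+z(y)(\varphi(y)-\varphi(x)).
\]
The last term has norm at most $C_\varphi\|z\|$ in $L^2(\one_{|x-y|<1}J_n\dd x\dd y)$. Therefore
\begin{equation}\label{eq:product}
\begin{split}
\Big|Q_n(v,\varphi z)-\int\varphi\,\Gamma_n(v,z)\Big|&\le C_\varphi\|z\|\,Q_n(v)^{1/2},\\
\Big|Q_n(\varphi z)^{1/2}-\Big(\int\varphi^2\,\Gamma_n(z)\Big)^{1/2}\Big|&\le C_\varphi\|z\| .
\end{split}
\end{equation}
Finally, $\int_{B_1}|h|^3\nu_n(h)\dd h\to0$. So Taylor's formula yields, for $w\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:taylor}
\Gamma_n(w)-a_n\nabla w\cdot\nabla w\to0\qquad\text{uniformly}.
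\end{equation}

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

\begin{definition}\label{def:mosco}
Forms $(F_n,\mathcal F_n)$ converge to $(F,\mathcal F)$ in the \emph{Mosco sense} in $L^2(\Omega)$ if the following two conditions hold.

\textbf{Limsup:} For each $u\in\mathcal F$ there are $u_n\in\mathcal F_n$ with $u_n\to u$ in $L^2(\Omega)$ and $\limsup F_n(u_n)\le F(u)$.

\textbf{Liminf:} If $u_n\in\mathcal F_n$, $u_n\rightharpoonup u$ in $L^2(\Omega)$ and $\liminf F_n(u_n)<\infty$, then $u\in\mathcal F$ and $F(u)\le\liminf F_n(u_n)$.
\end{definition}

For $\cE^{\alpha_n}$, convergence of functions refers to their restrictions to $\Omega$, as in \cite{FKV20}. A family converges as $\alpha\to2^-$ if it converges along every sequence. For this it suffices that every sequence has a subsequence converging to the given limit, cf.\ \cite[Proposition 8.3]{DM93}.

A sequence $(u_n)$ in $L^2(\R^d)$ has \emph{bounded energy} if $\sup_nQ_n(u_n)<\infty$. It is a \emph{null sequence} if in addition $\|u_n\|\to0$. By \eqref{eq:product}, $(\varphi z_n)$ is a null sequence whenever $(z_n)$ is one and $\varphi\in C_c^\infty(\R^d)$. The matrix $A_*$ is constructed on the whole space.

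\begin{proposition}\label{prop:div-curl}
Every sequence $\alpha_n\to2^-$ has a subsequence for which there are symmetric fields $A,A_*$ satisfying $a_n\to A$ weakly$^*$ and \eqref{eq:bounds}, with the following property. For each $w\in C_c^\infty(\R^d)$ there is a null sequence $(\zeta_n)$ such that $w_n=w+\zeta_n$ satisfies
\begin{equation}\label{eq:div-curl}
\Gamma_n(w_n,u_n)\to A_*\nabla w\cdot\nabla u\qquad\text{in }\mathcal D'(\R^d)
\end{equation}
whenever $(u_n)$ has bounded energy and converges in $L^2(\R^d)$ to some $u\in H^1(\R^d)$. Moreover,
\begin{equation}\label{eq:defect}
\Gamma_n(\zeta_n)\to(A-A_*)\nabla w\cdot\nabla w,\qquad\Gamma_n(w,\zeta_n)\to-(A-A_*)\nabla w\cdot\nabla w\qquad\text{in }\mathcal D'(\R^d).
\end{equation}
\end{proposition}

These properties are inherited by further subsequences.

\begin{proof}
\textbf{Step 1: Correctors.} On a separable metric space, every sequence of functionals has a $\Gamma$-convergent subsequence \cite[Theorem 8.5]{DM93}. So we may assume that $a_n\to A$ weakly$^*$ and that the functionals $Q_n:L^2(\R^d)\to[0,\infty]$ $\Gamma$-converge to some $Q$. Condition \eqref{E} gives $A\le d^{-1}\Lambda\Id$. For $w\in C_c^\infty(\R^d)$ we have $Q(w)<\infty$ by \eqref{eq:norms}. Fix $w_n\to w$ in $L^2(\R^d)$ with $Q_n(w_n)\to Q(w)$. Then $\zeta_n=w_n-w$ is a null sequence.

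If $(z_n)$ is a null sequence and $t\in\R$, then $\liminf Q_n(w_n+tz_n)\ge Q(w)$. Thus $\liminf2tQ_n(w_n,z_n)\ge-Ct^2$. Letting $t\to0^\pm$ we get $Q_n(w_n,z_n)\to0$. We apply this to $(\varphi z_n)$ and use \eqref{eq:product} to obtain
\begin{equation}\label{eq:orth}
\Gamma_n(w_n,z_n)\to0\quad\text{in }\mathcal D'(\R^d)\qquad\text{for every null sequence }(z_n).
\end{equation}

\textbf{Step 2: Fluxes.} Define
\[
\sigma_n(u)(x)=\int_{B_1}h\,(u(x+h)-u(x))J_n(x,x+h)\dd h .
\]
Then $|\sigma_n(u)|^2\le\Lambda\Gamma_n(u)$, so $\sigma_n(w_n)$ is bounded in $L^2$. For $v\in C_c^\infty(\R^d)$, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:flux}
\|\Gamma_n(w_n,v)-\sigma_n(w_n)\cdot\nabla v\|^2\le C_v\,Q_n(w_n)\int_{B_1}|h|^4\nu_n(h)\dd h\to0 .
\end{equation}
Let $(v_n)$ be the sequence that Step 1 assigns to $v$. By \eqref{eq:orth} and \eqref{eq:flux}, both $\sigma_n(w_n)\cdot\nabla v$ and $\sigma_n(v_n)\cdot\nabla w$ differ from $\Gamma_n(w_n,v_n)$ by terms that vanish in $\mathcal D'$. Hence
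\begin{equation}\label{eq:recip}
\sigma_n(w_n)\cdot\nabla v-\sigma_n(v_n)\cdot\nabla w\to0\qquad\text{in }\mathcal D'(\R^d).
\end{equation}

For $k\in\mathbb N$ and $1\le i\le d$ choose $\ell^{k,i}\in C_c^\infty(\R^d)$ equal to $x_i$ on $B_k$. Along a diagonal subsequence, $\sigma_n(\ell^{k,i}_n)\rightharpoonup\sigma^{k,i}$ in $L^2$ for all $k,i$. By \eqref{eq:recip}, $\sigma^{l,j}\cdot e_i=\sigma^{k,i}\cdot e_j$ on $B_k$ whenever $l\ge k$. Therefore $A_*e_i=\sigma^{k,i}$ on $B_k$ consistently defines a symmetric field $A_*\in L^2_{\loc}$. Again by \eqref{eq:recip}, for every $w$ each weak cluster point $\sigma$ of $\sigma_n(w_n)$ satisfies $\sigma\cdot e_i=A_*e_i\cdot\nabla w$. So $\sigma_n(w_n)\rightharpoonup A_*\nabla w$ in $L^2$.

Now \eqref{eq:flux} gives $\Gamma_n(w_n,u)\to A_*\nabla w\cdot\nabla u$ in $\mathcal D'$ for $u\in C_c^\infty(\R^d)$. By \eqref{eq:norms} and density, this extends to $u\in H^1(\R^d)$. Applying \eqref{eq:orth} to $z_n=u_n-u$ proves \eqref{eq:div-curl}. In particular, $\Gamma_n(w_n)$ and $\Gamma_n(w_n,w)$ both tend to $A_*\nabla w\cdot\nabla w$. Together with \eqref{eq:taylor} this yields \eqref{eq:defect}.

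\textbf{Step 3: Bounds.} Let $|e|=1$ and let $w(x)=e\cdot x$ on $B_k$. Since $\Gamma_n(\zeta_n)\ge0$, \eqref{eq:defect} gives $A_*e\cdot e\le Ae\cdot e$ on $B_k$. For the lower bound, set
\[
G_n(x)=\int_{B_1}(e\cdot h)(w_n(x+h)-w_n(x))\nu_n(h)\dd h .
\]
For $\varphi\in C_c^\infty(B_k)$,
\[
\int\varphi G_n=\int w_n(x)\int_{B_1}(e\cdot h)(\varphi(x-h)-\varphi(x))\nu_n(h)\dd h\dd x\to-\frac1d\int w\,e\cdot\nabla\varphi=\frac1d\int\varphi .
\]
On the other hand, $\frac2dG_n-\frac1{d^2}\le G_n^2\le\frac\Lambda d\Gamma_n(w_n)$. In the limit we get $\frac1{d^2}\le\frac\Lambda dA_*e\cdot e$ on $B_k$. A countable dense set of vectors $e$ gives \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Take the subsequence from Proposition \ref{prop:div-curl} and fix $\Omega$.

\medskip
\textbf{Limsup:} Since $\cE^{\alpha_n}_\Omega\le\cE^{\alpha_n}$, it suffices to treat $\cE^{\alpha_n}$. Let $w\in C_c^\infty(\R^d)$. For $x\in\Omega$, the integral $\int_{\Omega^c\cap B_1(x)}(w(x)-w(y))^2J_n(x,y)\dd y$ is uniformly bounded, and it is at most $4\|w\|_\infty^2\tau_n(\dist(x,\Omega^c))$, which tends to $0$. Dominated convergence, \eqref{eq:tail} and \eqref{eq:taylor} show that $\cE^{\alpha_n}(w)\to\cE^A(w)$.

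Let $\varphi\in C_c^\infty(\Omega)$ with $0\le\varphi\le1$, and put $u_n=w+\varphi\zeta_n$. Then $u_n\in V_{\nu_n}(\Omega|\R^d)$ by \eqref{eq:norms}, and $u_n\to w$ in $L^2(\R^d)$. Because $\varphi\zeta_n$ vanishes outside $\Omega$, \eqref{eq:tail} gives
\[
\cE^{\alpha_n}(u_n)=\cE^{\alpha_n}(w)+2Q_n(w,\varphi\zeta_n)+Q_n(\varphi\zeta_n)+o(1).
\]
By \eqref{eq:product} and \eqref{eq:defect}, the right-hand side converges to
\[
\cE^{A_*}(w)+\int_\Omega(1-\varphi)^2(A-A_*)\nabla w\cdot\nabla w .
\]
The last term is arbitrarily small if $\varphi=1$ on a large compact subset of $\Omega$. Moreover, $\cE^{A_*}$ is continuous on $H^1(\Omega)$. A diagonal argument now gives the limsup condition for all $u\in\Ht(\Omega)$.

\medskip
\textbf{Liminf:} Let $u_n\rightharpoonup u$ in $L^2(\Omega)$ and $M=\liminf\cE^{\alpha_n}_\Omega(u_n)<\infty$. We claim that, for every $\Omega$,
\begin{equation}\label{eq:liminf}
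u\in H^1(\Omega)\qquad\text{and}\qquad\cE^{A_*}(u)\le M .
\end{equation}
We may assume that $M$ is a limit. Let $U\Subset\Omega$ be open, and choose $\delta>0$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $U+B_\delta$. Extend $v_n=\chi u_n$ and $v=\chi u$ by zero. Separating the pairs in $\Omega\times\Omega$ from the others, we find
\[
Q_n(v_n)\le2\|\chi\|_\infty^2\,\cE^{\alpha_n}_\Omega(u_n)+4\int_\Omega u_n^2\,\Gamma_n(\chi)\le C .
\]
We apply Lemma \ref{lem:smooth} (b) and Rellich's theorem on a ball containing $\overline\Omega$. This shows that $v_n\to v$ in $L^2(\R^d)$ and $v\in H^1(\R^d)$.

Along a subsequence, $\Gamma_n(v_n)\dd x$ converges vaguely to a Radon measure $m$. Let $e\in\mathbb Q^d$ and let $w\in C_c^\infty(\R^d)$ equal $e\cdot x$ on $\Omega$. From $\Gamma_n(v_n)\ge2\Gamma_n(w_n,v_n)-\Gamma_n(w_n)$ and \eqref{eq:div-curl} we obtain
\[
m\ge(2A_*e\cdot\nabla v-A_*e\cdot e)\dd x\qquad\text{in }\Omega.
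\]
Taking the supremum over $e$, we see that the absolutely continuous part of $m$ has density at least $A_*\nabla v\cdot\nabla v$ in $\Omega$. Thus, by \eqref{eq:tail},
\[
\int_UA_*\nabla u\cdot\nabla u\le m(U)\le\liminf\int_U\Gamma_n(v_n)\le\liminf\big(\cE^{\alpha_n}_\Omega(u_n)+4\tau_n(\delta)\|v_n\|^2\big)=M .
\]
Since $U$ is arbitrary and $A_*$ is uniformly elliptic, \eqref{eq:liminf} follows.

It remains to see that $u\in\Ht(\Omega)$. For $\cE^{\alpha_n}$, this is Lemma \ref{lem:smooth} (a), applied along a subsequence with bounded $\cE^{\alpha_n}(u_n)$. For $\cE^{\alpha_n}_\Omega$, it follows from \eqref{eq:liminf} if $\Ht(\Omega)=H^1(\Omega)$, and from Lemma \ref{lem:smooth} (b) under the measure density property.
\end{proof}

\begin{remark}\label{rem:unique}
Linear functions belong to $\Ht(\Omega)$. Testing with them on balls shows that $A_*$ is determined by the limit forms. Since $A_*\le A$, it also shows that $\cE^{A_*}=\cE^A$ on $\Ht(\Omega)$ if and only if $A_*=A$ a.e.\ in $\Omega$. If this fails, then the limsup part of the proof shows that the liminf condition for $\cE^A$ is violated by both $\cE^{\alpha_n}$ and $\cE^{\alpha_n}_\Omega$, whatever $\Omega$ is.
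\end{remark}

\section{Identification of the limit}\label{sec:criterion}

In this section $(\alpha_n)$ is as in Proposition \ref{prop:div-curl}. We fix $\varphi\in C_c^\infty(\Omega)$, a unit vector $e$, and $w\in C_c^\infty(\R^d)$ with $w(x)=e\cdot x$ on $\Omega+B_1$. Set
\[
T_n=T^{\alpha_n}_{\varphi,e},\qquad D=\int_\Omega\varphi^2(A-A_*)e\cdot e .
\]
For $z\in C_c^\infty(\R^d)$, the substitution $x\mapsto x+th$ in the definition of $\bar a_n$ gives
\begin{equation}\label{eq:drift}
\begin{split}
-\langle T_n,z\rangle&=\int_{\R^d}\int_{B_1}(e\cdot h)\int_0^1h\cdot\nabla(\varphi z)(x+th)\dd t\;J_n(x,x+h)\dd h\dd x\\
&=Q_n(w,\varphi z).
\end{split}
\end{equation}
Hence $|\langle T_n,z\rangle|\le C\|z\|_n$ by \eqref{eq:norms} and \eqref{eq:product}. The space $C_c^\infty(\R^d)$ is dense in $\{z:\|z\|_n<\infty\}$. It follows that $\int|\widehat T_n|^2/(1+\psi_n)\le C$, and that \eqref{eq:drift} extends to all $z$ with $\|z\|_n<\infty$, where $\langle T_n,z\rangle=\int\widehat T_n\overline{\widehat z}$. Also $|\widehat T_n(\xi)|\le C(1+|\xi|)$, because $\bar a_n$ is bounded.

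\begin{lemma}\label{lem:test}
\begin{enumerate}[(a)]
\item Every null sequence satisfies $\limsup|Q_n(w,\varphi z_n)|^2\le D\limsup Q_n(z_n)$.
\item The null sequence $z_n=\varphi\zeta_n$ satisfies $Q_n(w,\varphi z_n)\to-D$ and $Q_n(z_n)\to D$.
\end{enumerate}
In particular, $D=0$ if and only if $Q_n(w,\varphi z_n)\to0$ for all null sequences.
\end{lemma}

\begin{proof}
By \eqref{eq:product} and \eqref{eq:orth}, $Q_n(w,\varphi z_n)=-\int\varphi\,\Gamma_n(\zeta_n,z_n)+o(1)$. The square of this integral is at most $Q_n(z_n)\int\varphi^2\Gamma_n(\zeta_n)$, and \eqref{eq:defect} gives (a). Part (b) follows directly from \eqref{eq:product} and \eqref{eq:defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
(i) Choose a subsequence and $R_n\to\infty$ with $\Theta^{\alpha_n}_{\varphi,e}(R_n)\to\Theta$. By Remark \ref{rem:unique}, we may assume that Proposition \ref{prop:div-curl} holds along it, with the same $A_*$. Splitting the Fourier integral at $|\xi|=R$ gives
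\[
|\langle T_n,z\rangle|\le C_R\|z\|+\Theta^{\alpha_n}_{\varphi,e}(R)^{1/2}\|z\|_n .
\]
Insert the sequence from Lemma \ref{lem:test} (b) and use \eqref{eq:norms}. Letting $n\to\infty$ and then $R\to\infty$, we get $D\le\Theta^{1/2}(\Lambda D)^{1/2}$, that is, $D\le\Lambda\Theta$.

For the other inequality, define real functions $z_n$ by $\widehat z_n=\one_{|\xi|>R_n}\widehat T_n/(1+\psi_n)$. Then $\langle T_n,z_n\rangle=\|z_n\|_n^2\to\Theta$. By \eqref{eq:symbol}, $\inf_{|\xi|>R_n}\psi_n(\xi)\to\infty$, so $(z_n)$ is a null sequence. Lemma \ref{lem:test} (a) and \eqref{eq:norms} give $\Theta^2\le D\Lambda\Theta$.

(ii) If \eqref{T} holds, then (i) shows that $A_*=A$ in $\Omega$ for every subsequential limit. So the whole family converges. If \eqref{T} fails, there are $\varphi$, $e$, $\alpha_n\to2^-$ and $R_n\to\infty$ with $\inf_n\Theta^{\alpha_n}_{\varphi,e}(R_n)>0$. Along a subsequence, (i) gives $D>0$, and Remark \ref{rem:unique} excludes convergence to $\cE^A$.
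\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equi}]
By Lemma \ref{lem:test}, it suffices to show that $Q_n(w,\varphi z_n)\to0$ for every null sequence. Let $J_n^s(x,y)=\int\eta_s(z)J_n(x-z,y-z)\dd z$ with a standard mollifier $\eta_s$, and let $Q_n^s$ be the corresponding truncated form. For $|h|<1$, the function $x\mapsto J_n^s(x,x+h)$ has gradient at most $Cs^{-1}\nu_n(h)$. Therefore
\begin{align*}
|Q_n^s(w,\varphi z_n)|&=\Big|\int_{B_1}(e\cdot h)\int(\varphi z_n)(x)\big(J_n^s(x-h,x)-J_n^s(x,x+h)\big)\dd x\dd h\Big|\\
&\le Cs^{-1}\|\varphi z_n\|_{L^1}\to0 .
\end{align*}
Since $|J_n-J_n^s|\le2\Lambda^2J_n$ for $|x-y|<1$, the Cauchy--Schwarz inequality gives
\[
|(Q_n-Q_n^s)(w,\varphi z_n)|^2\le2\Lambda^2Q_n(\varphi z_n)\int_{\Omega+B_1}\int_{B_1}|h|^2|J_n-J_n^s|(x,x+h)\dd h\dd x .
\]
By \eqref{eq:equi}, this vanishes if we let $n\to\infty$ and then $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poisson} (i)]
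For $f\in C_c^\infty(\R^d)$ we have
\[
\Big|\int f(\bar a^\alpha-a^\alpha)\Big|\le C_f\int_{B_1}|h|^3\nu^\alpha(h)\dd h\to0 .
\]
So $a^\alpha\to A$ weakly$^*$ if and only if $\bar a^\alpha\to A$ weakly$^*$. Convergence of $\bar a^\alpha$ in $L^1_{\loc}$ implies convergence in $L^2_{\loc}$, and hence convergence of the divergences in $H^{-1}_{\loc}$. It therefore suffices to prove the stated equivalence. Let $T=\varphi\Div(Ae)$.

Assume \eqref{T}. The Fourier transforms of $T^\alpha_{\varphi,e}$ converge to $\widehat T$ pointwise and locally boundedly. Since $\psi^\alpha(\xi)\le|\xi|^2$, condition \eqref{T} controls the high frequencies in $H^{-1}(\R^d)$. Hence $T^\alpha_{\varphi,e}\to T$ in $H^{-1}(\R^d)$.

Conversely, assume $T_n\to T$ in $H^{-1}(\R^d)$, and let $(z_n)$ be a null sequence. By Lemma \ref{lem:test} and Theorem \ref{thm:criterion}, it suffices to show that $\langle T_n,z_n\rangle\to0$. We may assume that this sequence converges. Fix $\theta\in(0,1)$ and $K>1$. Choose $\eps_n>0$ with
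\[
\int_{|h|<\eps_n}|h|^2\nu_n(h)\dd h=\theta .
\]
Then $\eps_n\to0$. Set $\Psi_n(\xi)=\eps_n^2\psi_n(\xi/\eps_n)$. The functions $\sqrt{\Psi_n}$ are $1$-Lipschitz and vanish at $0$, so a subsequence of $(\Psi_n)$ converges pointwise to some $\Psi$. We have $\Psi(\xi)\ge\theta|\xi|^2/(2d)$ for $|\xi|\le1$. As there is no Poisson scale, $\Psi$ is unbounded.

By \eqref{eq:symbol}, $\psi_n(\xi)$ is almost increasing and $\psi_n(\xi)/|\xi|^2$ is almost decreasing in $|\xi|$, uniformly in $n$. Choosing $N>0$ with $\Psi(Ne_1)$ large enough, we therefore get, for large $n$,
\[
\psi_n(\xi)\ge K\eps_n^{-2}\quad\text{if }|\xi|\ge N/\eps_n,\qquad\psi_n(\xi)\ge KN^{-2}|\xi|^2\quad\text{if }|\xi|\le N/\eps_n .
\]
Write $z_n=z_n'+z_n''$, where $\widehat{z_n'}=\one_{|\xi|\le N/\eps_n}\widehat z_n$. Then $z_n'\rightharpoonup0$ in $H^1(\R^d)$, and thus $\langle T_n,z_n'\rangle\to0$. Moreover, $\|z_n''\|_n\le C$ and $\|z_n''\|\le C\eps_nK^{-1/2}$.

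We split $Q_n(w,\varphi z_n'')$ according to the length of the jump. Only points of $\Omega+B_1$ are involved. By the Cauchy--Schwarz inequality, jumps shorter than $\eps_n$ contribute at most $C\theta^{1/2}$. The other jumps contribute at most
\[
2\Lambda\|\varphi z_n''\|_{L^1}\int_{|h|\ge\eps_n}|h|\nu_n(h)\dd h\le C\eps_n^{-1}\|z_n''\|\le CK^{-1/2}.
\]
Hence $|\lim\langle T_n,z_n\rangle|\le C(\theta^{1/2}+K^{-1/2})$, where $C$ does not depend on $\theta$ or $K$. Let $\theta\to0$ and $K\to\infty$.
\end{proof}

\section{Examples of kernels and domains}\label{sec:examples}

Both constructions of kernels use the following test. We put $\kappa=1-\Lambda^{-1}$. Then any symmetric kernels with $|J^\alpha(x,y)-\nu^\alpha(x-y)|\le\kappa\nu^\alpha(x-y)$ satisfy \eqref{E} and \eqref{L}.

\begin{lemma}\label{lem:periodic}
Let $(\alpha_n)$ be as in Proposition \ref{prop:div-curl}, and let $\omega_n\to\infty$ and $s_n\to0$ satisfy $s_n^2\psi_n(\omega_ne_1)\le C_1$. Assume that $J_n(x,x+h)$ depends on $x$ only through $x_1$, with period $2\pi/\omega_n$. Let $p_n(x)=s_n\sin(\omega_nx_1)$, and let $\gamma_n$ be the mean value of the periodic function $\Gamma_n(x_1,p_n)$. If $\liminf\gamma_n\ge\gamma_0>0$, then
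\[
(A-A_*)e_1\cdot e_1\ge\gamma_0^2/(\Lambda C_1)\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
We have $\Gamma_n(p_n)\le\Lambda C_1$ pointwise. So $\Gamma_n(x_1,p_n)$ is bounded, and $\Gamma_n(x_1,p_n)-\gamma_n\to0$ weakly$^*$. Use the notation of Section \ref{sec:criterion} with $e=e_1$ and any $\Omega$. Apply \eqref{eq:product} to $\chi p_n$, where $\chi\in C_c^\infty(\R^d)$ equals $1$ on $\Omega+B_1$. It shows that $z_n=\varphi p_n$ is a null sequence with
\[
Q_n(w,\varphi z_n)=\gamma_n\|\varphi\|^2+o(1),\qquad Q_n(z_n)\le\Lambda C_1\|\varphi\|^2+o(1).
\]
Lemma \ref{lem:test} (a) gives $D\ge\gamma_0^2\|\varphi\|^2/(\Lambda C_1)$. Since $\Omega$ and $\varphi$ are arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter} (i)]
\textbf{Step 1.} For $s\ge0$ and a symmetric matrix $M$ let
\[
N(s,M)=\int_{B_1}\Big|z_1\frac{\sin(sz_1)}s-(Mz\cdot z)\cos(sz_1)\Big|\dd z,
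\]
where the quotient means $z_1$ if $s=0$. We claim that
\[
c_2:=\inf\{N(s,M)+N(s',M): 0\le s\le1\le s',\ M\text{ symmetric}\}>0 .
\]
Note that $N(s,M)>0$ for $s>0$. Otherwise the integrand would vanish on the $z_1$-axis, and $\tan(st)$ would be linear in $t$ near $0$. Suppose that $N(s_k,M_k)+N(s_k',M_k)\to0$. Since $\cos(s_kz_1)\ge\cos1$ on $B_1$, the $M_k$ are bounded. Every cluster point $(s,M)$ of $(s_k,M_k)$ has $N(s,M)=0$, so $s=0$ and $M=e_1\otimes e_1$. Hence $N(s_k',e_1\otimes e_1)\to0$. But $N(\cdot,e_1\otimes e_1)$ is continuous and positive on $[1,\infty)$, and it tends to $\frac2\pi\int_{B_1}z_1^2\dd z$ at infinity. This contradiction proves the claim.

\textbf{Step 2.} Let $R=R_\alpha$ be a median of $\mu^\alpha$, so that $(0,R]$ and $[R,\infty)$ both have measure at least $\frac12$. Then $R_\alpha\to0$ as $\alpha\to2^-$. Put
\[
f(h)=Rh_1\sin(h_1/R),\qquad f_M(h)=(Mh\cdot h)\cos(h_1/R).
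\]
By \eqref{eq:layer} and Step 1, for every $M$,
\[
\int|f-f_M|\,\nu^\alpha\ge C_0^{-1}\int N(r/R,M)\,\mu^\alpha(\mathrm dr)\ge\frac{c_2}{4C_0}=:c_3 .
\]
The Hahn--Banach theorem in $L^1(\nu^\alpha\dd h)$ provides a measurable function $g=g^\alpha$ with
\begin{equation}\label{eq:g}
|g|\le1,\qquad\int gf\,\nu^\alpha\ge c_3,\qquad\int gf_M\,\nu^\alpha=0\quad\text{for all }M .
\end{equation}
Since $f$ and $f_M$ are even, we may replace $g$ by its even part. Define the symmetric kernel
\[
J^\alpha(x,y)=\nu^\alpha(x-y)\Big(1+\kappa\,g(y-x)\cos\frac{x_1+y_1}R\Big).
\]

\textbf{Step 3.} For $y=x+h$ the cosine equals $\cos\frac{2x_1}R\cos\frac{h_1}R-\sin\frac{2x_1}R\sin\frac{h_1}R$. The first term does not contribute to the second moments because of \eqref{eq:g}. The second does not contribute because it is odd in $h$. So the second moments equal $d^{-1}\Id$.

Now let $p(x)=R\sin(2x_1/R)$. Then $R^2\psi^\alpha(2e_1/R)\le4$ and
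\[
p(x+h)-p(x)=2R\cos\frac{2x_1+h_1}R\,\sin\frac{h_1}R .
\]
Along any sequence $\alpha_n\to2^-$, the mean value of $\Gamma_n(x_1,p)$ is therefore
\[
\kappa\int_{B_1}gf\,\nu_n\ge\kappa c_3-\int_{|h|>1}|h|^2\nu_n(h)\dd h=\kappa c_3-o(1).
\]
Lemma \ref{lem:periodic} gives the assertion with $\gamma=\kappa^2c_3^2/(4\Lambda)$. The last statement follows from Remark \ref{rem:unique}.
\end{proof}

\begin{remark}
Use these kernels for $\alpha=2-1/n$, and $\nu^\alpha(x-y)$ for all other $\alpha$. The second moments are still constant, but now there is no Mosco limit at all. So the passage to a subsequence in Theorem \ref{thm:compact} cannot be avoided, even if $a^\alpha$ converges uniformly.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:poisson} (ii)]
Let $\Psi_n=\eps_n^2\psi_n(\cdot/\eps_n)\to\Psi$ be as in Definition \ref{def:poisson}, with distinct $\alpha_n$. We claim that, for some $M>1$ and along a subsequence,
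\begin{equation}\label{eq:annulus}
\inf_n\int_{\eps_n/M<|h|<M\eps_n}|h|^2\nu_n(h)\dd h>0 .
\end{equation}
Otherwise these integrals tend to $0$ for every $M$. Pass to a subsequence with $\int_{|h|<\eps_n}|h|^2\nu_n\to m$. The region $|h|\le\eps_n/M$ contributes $m|\xi|^2/d+O(|\xi|^4M^{-2})+o(1)$ to $\Psi_n(\xi)$. The annulus contributes $o(1)$, and the rest at most $4M^{-2}$. So $\Psi(\xi)=m|\xi|^2/d$, which is zero or unbounded. This contradiction proves \eqref{eq:annulus}.

It follows that $r_n=\eps_n/M\to0$. Since $\nu_n$ is almost decreasing, it also follows that $\nu_n\ge c_4r_n^{-d-2}$ on $B_{r_n}\setminus\{0\}$ for some $c_4>0$. Because $\Psi$ is bounded, we can choose $\lambda_n\to\infty$ so slowly that $\omega_n=\lambda_n/r_n$ satisfies $r_n^2\psi_n(\omega_ne_1)\le C_1$. With $\beta(z)=\frac12\kappa c_4z_1\one_{B_1}(z)$, define
\[
J_n(x,y)=\nu_n(x-y)+r_n^{-d-2}\beta\Big(\frac{y-x}{r_n}\Big)\big(\sin(\omega_ny_1)-\sin(\omega_nx_1)\big).
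\]
For all other $\alpha$ let $J^\alpha(x,y)=\nu^\alpha(x-y)$. These kernels are symmetric, and the perturbation is at most $\kappa\nu_n$ in absolute value. Its contributions to $a_n(x)$ and to $\bar a_n(x)$ are
\begin{gather*}
\int z\otimes z\,\beta(z)\big(\sin(\omega_nx_1+\lambda_nz_1)-\sin(\omega_nx_1)\big)\dd z,\\
\int_0^1\!\!\int z\otimes z\,\beta(z)\big(\sin(\omega_nx_1+(1-t)\lambda_nz_1)-\sin(\omega_nx_1-t\lambda_nz_1)\big)\dd z\dd t .
\end{gather*}
Both tend to $0$ uniformly in $x$, by the oddness of $\beta$, the Riemann--Lebesgue lemma and dominated convergence in $t$. So $a^\alpha$ and $\bar a^\alpha$ tend uniformly to $d^{-1}\Id$.

For $p_n=r_n\sin(\omega_nx_1)$, the term $\nu_n$ does not contribute to the mean value of $\Gamma_n(x_1,p_n)$. Thus
\[
\gamma_n=\int z_1\beta(z)(1-\cos\lambda_nz_1)\dd z\longrightarrow\int z_1\beta(z)\dd z>0 .
\]
Lemma \ref{lem:periodic}, applied along a subsequence, and Remark \ref{rem:unique} complete the proof.
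\end{proof}

\begin{example}\label{ex:poisson}
(i) Let $\nu^\alpha(h)=\frac{2-\alpha}{|\mathbb S^{d-1}|}|h|^{-d-\alpha}\one_{B_1}(h)$. The integral in \eqref{eq:annulus} is at most $2(2-\alpha_n)\log M$, so there is no Poisson scale. Hence, for symmetric kernels that are uniformly comparable to the fractional one, \cite[Theorem 1.6]{FKV20} becomes true without \eqref{I} once $a^\alpha$ is replaced by $\bar a^\alpha$. By Theorem \ref{thm:counter} (i), it is false without this replacement.

(ii) Let $\nu^\alpha(h)=\eps^{-d-2}\nu(h/\eps)$ with $\eps=2-\alpha$, where $\nu$ is the normalized multiple of $|h|^{-b}\one_{B_1}(h)$ and $0\le b<d+2$. The possible limits in Definition \ref{def:poisson} are $0$, $|\xi|^2/d$ and the rescalings of the symbol of $\nu$. So there is a Poisson scale exactly when $\nu$ is integrable, that is, when $b<d$.
\end{example}

We end with a set whose two halves look connected at some scales and disconnected at others.

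\begin{proof}[Proof of Theorem \ref{thm:counter} (ii)]
Write $\eps=2-\alpha$ and $u(x)=\operatorname{sign}x_2$. For open sets $G\subset(0,1)\times(-1,1)$ let
\[
m_\eps(G)=\inf_{v\in L^2(G)}\big(\cE^{2-\eps}_G(v)+\|v-u\|^2_{L^2(G)}\big).
\]
If the forms $\cE_G^{2-\eps}$ have a Mosco limit, then $m_\eps(G)$ converges to the corresponding infimum for the limit form. Truncating $v$ to $[-1,1]$ and extending it by zero shows that
\begin{equation}\label{eq:perturb}
m_\eps(G')\le m_\eps(G)+C_\eps|G'\setminus G|\qquad\text{if }G\subset G'.
\end{equation}

\textbf{Step 1: Construction.} Let $t_0=1$ and $U_0=(0,1)$. Suppose $t_k$ and $U_k$ are given, where $U_k$ is a finite union of open intervals with disjoint closures and $|U_k|=t_k^{2/3}$. We take a positive number $t_{k+1}\le t_k^3/4$, to be specified in Step 3, and put $q_k=(t_{k+1}/t_k)^{2/3}$. Divide each component of $U_k$ into $N$ equal cells, and keep in each cell the concentric open interval of relative length $q_k$. The union of these intervals is $U_{k+1}$. Write $\langle v\rangle_k(y)$ for the mean of $v(\cdot,y)$ over $U_k$, and let $S_k=U_k\times\{t_{k+1}<|x_2|<1\}$. We choose $N$ so large that the cells are shorter than $t_{k+1}$ and
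\begin{equation}\label{eq:means}
|\langle v\rangle_{k+1}(\pm t_{k+1})-\langle v\rangle_k(\pm t_{k+1})|\le2^{-k}\|\nabla v\|_{L^2(S_k)}\qquad\text{for all }v\in H^1(S_k).
\end{equation}
This is possible for the following reason. The left-hand side does not change if we add a constant to $v$ on one of the rectangles that form $S_k$. The trace operator on these rectangles is compact, and $\one_{U_{k+1}}/|U_{k+1}|\rightharpoonup\one_{U_k}/|U_k|$ in $L^2$ as $N\to\infty$. So \eqref{eq:means} follows from Poincar\'e's inequality. Define
\[
\Omega=\bigcup_{j\ge0}S_j,\qquad G_k=\big(U_k\times(-1,1)\big)\cup\bigcup_{j<k}S_j .
\]
The set $G_k$ is a Lipschitz domain and depends only on the choices up to stage $k$. It contains $\Omega$, and $|G_k\setminus\Omega|\le2t_{k+1}$.

\textbf{Step 2: Scales at which $\Omega$ looks disconnected.} Let $t=t_{k+1}$. Suppose two points of $\Omega$ at distance less than $t$ have different values of $u$. Then both lie in $U_{k+1}\times(-t,t)$. An interval of length $2t$ meets $U_{k+1}$ in measure at most $4q_kt$. Hence
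\[
m_t(\Omega)\le\cE^{2-t}_\Omega(u)\le Ct^{-4}\cdot t^2\cdot|U_{k+1}|\cdot q_kt=Ct_{k+1}^{1/3}t_k^{-2/3}\le Ct_k^{1/3}\longrightarrow0 .
\]

\textbf{Step 3: Scales at which $\Omega$ looks connected.} Let $v\in H^1(G_k)$. Integration in $x_2$ shows that $\langle v\rangle_j$ oscillates by at most $(2t_j/|U_j|)^{1/2}\|\nabla v\|_{L^2(G_k)}=\sqrt2\,t_j^{1/6}\|\nabla v\|_{L^2(G_k)}$ on the intervals $\pm[t_{j+1},t_j]$ if $j<k$, and on $[-t_k,t_k]$ if $j=k$. We add these bounds and \eqref{eq:means}, using $t_j\le4^{-j}$. This gives
\[
|\langle v\rangle_0(y)-\langle v\rangle_0(-y)|\le C\|\nabla v\|_{L^2(G_k)}\qquad\text{for }\tfrac12<y<1,
\]
with an absolute constant $C$. Since $\langle u\rangle_0(\pm y)=\pm1$, there is an absolute constant $c_5>0$ such that
\[
\tfrac12\|\nabla v\|_{L^2(G_k)}^2+\|v-u\|^2_{L^2(G_k)}\ge c_5\qquad\text{for all }v\in H^1(G_k).
\]
By Theorem \ref{thm:criterion}, the forms $\cE^{2-\eps}_{G_k}$ converge to $\frac12\int_{G_k}|\nabla v|^2$ on $H^1(G_k)$. So there is $\eps_k<2^{-k}$ with $m_{\eps_k}(G_k)\ge c_5/2$. We now require that $2t_{k+1}C_{\eps_k}\le c_5/4$. Then \eqref{eq:perturb} gives $m_{\eps_k}(\Omega)\ge c_5/4$ for all $k$. Together with Step 2, this shows that $m_\eps(\Omega)$ has no limit as $\eps\to0$.
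\end{proof}

\end{document}
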